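\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title[Lifting Frobenius Split Fano Varieties]{Lifting Frobenius Split Fano Varieties with Linearly Reductive Singularities}
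\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frobenius splitting, lifting to characteristic zero, linearly reductive, tame stacks, Akizuki--Nakano vanishing}

\begin{abstract}
We prove that a Frobenius split Fano variety with finite linearly reductive quotient singularities lifts to the Witt vectors, in every dimension and every characteristic. We prove the same for graded $\Q$-Gorenstein strongly $F$-regular rings with an isolated singularity. Both results come from an Akizuki--Nakano theorem for the cotangent complex of a Frobenius split tame stack with complete intersection singularities. That theorem allows a singular locus of any dimension, provided that an explicit twist of the sheaf $\T^1$ is ample.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, with ring of Witt vectors $W$. A projective variety $X$ over $k$ need not be the reduction of a flat scheme over $W$, and one would like conditions on $X$ which guarantee that it is. One candidate is that $X$ be \emph{$F$-split}, meaning that the Frobenius map $\OO_X\to F_*\OO_X$ has an $\OO_X$-linear retraction. Every $F$-split scheme lifts modulo $p^2$ (see \cite{zd}), and the following folklore conjecture is recorded by Bernasconi, Brivio, Kawakami, and Witaszek \cite{bbkw}; see also \cite[\S1.7]{az}.

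\begin{conjecture}
\label{conj}
Every normal projective $F$-split variety over $k$ lifts to a flat projective scheme over $W$.
\end{conjecture}

The conjecture is proved for surfaces in \cite{bbkw}, and for smooth strict Calabi--Yau $n$-folds in odd characteristic $p\geq n-1$ by Takamatsu \cite{takamatsu}. For smooth Fano varieties it follows from the next theorem, which removes the bound $\dim X\leq p$ of Deligne and Illusie \cite{di}.

\begin{theorem}[{Petrov \cite[Thm 1.1]{petrov}}]
\label{thm:petrov}
If $X$ is a smooth projective $F$-split variety and $M$ is an ample line bundle, then $H^i(X,\Omega^j_X\otimes M^{-1})=0$ for $i+j<\dim X$.
\end{theorem}

Less is known about singular Fano varieties, by which we mean normal projective varieties with $-K_X$ an ample $\Q$-Cartier divisor. Sato and Takagi \cite{st} lifted $F$-split Fano threefolds with isolated complete intersection singularities under a hypothesis on the plurianticanonical systems, and that hypothesis was removed in \cite{forms}. Here we prove Conjecture \ref{conj} for Fano varieties of any dimension whose singularities are of the following two kinds.

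\begin{definition}
\label{def:sing}
Let $X$ be a normal variety.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item As in \cite{satriano}, $X$ has \emph{linearly reductive singularities} if it has an \'etale cover by quotients $U/G$, with $U$ smooth and $G$ a finite linearly reductive group scheme over $k$.
\item A closed point $x\in X$ is an \emph{isolated $\Q$-lci point} if there are an open neighborhood $V$ of $x$ with $V\setminus\{x\}$ smooth, an integer $r\geq1$, and a trivialization of $\OO_V(rK_V)$, such that the cyclic cover $\Spec_V\bigoplus_{i=0}^{r-1}\OO_V(iK_V)$ is a local complete intersection (lci).
\end{enumerate}
\end{definition}

The group schemes in (a) may be non-reduced, and the integer $r$ in (b) may be divisible by $p$. For instance, every simplicial toric singularity is of type (a). Our main theorem is

\begin{theorem}
\label{thm:fano}
Let $X$ be an $F$-split Fano variety over $k$. Suppose that $X$ has linearly reductive singularities away from a finite, possibly empty, set of isolated $\Q$-lci points. Then $X$ lifts to a flat projective scheme over $W$.
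\end{theorem}

We also obtain a local statement, in which the singularity to be lifted need not be a quotient or a complete intersection.

\begin{theorem}
\label{thm:graded}
Let $R=\bigoplus_{m\geq0}R_m$ be a finitely generated graded $k$-algebra with $R_0=k$ and irrelevant ideal $\mm$. Suppose that $R$ is strongly $F$-regular and $\Q$-Gorenstein, and that it has an isolated singularity. More generally, it is enough that $\Spec R\setminus\{\mm\}$ be lci with singular locus of dimension at most $1$. Then there is a flat, finitely generated, graded $W$-algebra $\widetilde R$ with $\widetilde R/p\widetilde R\simeq R$.
\end{theorem}

In both cases the object that we deform is a tame Artin stack in the sense of \cite{aov}, and the obstructions are killed by a vanishing theorem for its cotangent complex $L_\X$. To state it, let $\X$ be a projective tame stack which is lci (see the Notation below). Put
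\[
\T^1=\mathcal{E}xt^1(L_\X,\OO_\X),\qquad \tau:\PP(\T^1)=\Proj_\X\Sym\T^1\longrightarrow\X.
\]
The support of $\T^1$ is the singular locus of $\X$.

\begin{definition}
\label{def:positive}
Let $b\geq1$. A line bundle $M$ on $\X$ is \emph{$b$-positive} if $M$ is ample and $\OO(b)\otimes\tau^*M$ is ample on $\PP(\T^1)$. We call $M$ \emph{$0$-positive} if it is ample.
\end{definition}

Thus $M$ is $1$-positive when both $M$ and the coherent sheaf $\T^1\otimes M$ are ample. If $\X$ has finitely many singular points, then every ample line bundle is $b$-positive for all $b$ (Lemma \ref{l:isolated}).

\begin{theorem}
\label{thm:vanishing}
Let $\X$ be an $F$-split projective tame stack which is lci of pure dimension $n$, and let $M$ be a $b$-positive line bundle. Then
\[
H^i(\X,\textstyle\bigwedge^jL_\X\otimes M^{-1})=0\qquad\text{for } j\leq b \text{ and } i+j<n.
\]
\end{theorem}

The formulation in terms of derived exterior powers is that of Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite{bblsz}. They proved this vanishing for lci varieties in characteristic zero and any ample $M$, in the range where $i+j$ is less than the codimension of the singular locus. For deformation theory one needs $i+j=n-1$, which lies in that range only when the singularities are isolated. Theorem \ref{thm:vanishing} therefore has consequences for schemes too, including in characteristic zero.

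\begin{corollary}
\label{cor:lci}
Let $X$ be an equidimensional projective lci scheme over an algebraically closed field, such that $\omega_X^{-1}$ and $\T^1\otimes\omega_X^{-1}$ are ample. Assume either that $X$ is $F$-split of characteristic $p$, or that $X$ is a klt variety of characteristic zero. Then $\Ext^i(L_X,\OO_X)=0$ for $i\geq2$, so the deformations of $X$ are unobstructed. In the first case, $X$ lifts to a flat projective scheme over the Witt vectors.
\end{corollary}

In characteristic zero, unobstructedness of lci Fano varieties has been proved for $1$-Du Bois singularities by Friedman and Laza \cite{fl}, for isolated singularities by Tenie \cite{tenie}, and for double normal crossings with $\T^1$ globally generated by Tziolas \cite{tziolas}. In Corollary \ref{cor:lci} the sheaf $\T^1$ itself is allowed to be negative. Example \ref{ex:sharp} shows that the vanishing can fail if $\T^1\otimes\omega_X^{-1}$ is only nef. We do not settle Conjecture \ref{conj} for Fano varieties with arbitrary singularities.

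The proof of Theorem \ref{thm:vanishing} uses the fact, due to Bhatt and to Vologodsky (see \cite{petrov}), that the conjugate filtration on the de Rham complex splits after Frobenius pullback. Petrov combined this fact with an $F$-splitting to prove Theorem \ref{thm:petrov}. He also extended it to smooth Artin stacks, and reproved it using quasiregular semiperfect rings. On a singular space there is a further difficulty: infinitely many of the $\bigwedge^jL$ are non-zero in a given total degree, and the derived de Rham complex is not complete for its Hodge filtration. We get around this by showing that the $b$-th projection of the splitting vanishes on step $pb+1$ of the Hodge filtration. Raynaud's descending induction \cite{di} can then be run with the ratio of form degree to twist bounded by $b$, and this bound is the origin of Definition \ref{def:positive}.

Here is the plan of the paper. Section \ref{sec:filtrations} compares the two filtrations and derives an inequality between twisted Hodge numbers. Section \ref{sec:vanishing} deduces Theorem \ref{thm:vanishing}. Section \ref{sec:stacks} lifts Fano stacks and proves Corollary \ref{cor:lci}. Theorems \ref{thm:fano} and \ref{thm:graded} are proved in Section \ref{sec:applications}.

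\medskip
\noindent\textbf{Notation.} The letter $\X$ denotes an algebraic stack of finite type over $k$ with finite diagonal, and $\pi:\X\to X$ denotes its coarse space. The stack is \emph{tame} if its stabilizers are linearly reductive. By \cite[Thm 3.2]{aov}, $\pi_*$ is then exact on quasi-coherent sheaves, and $X$ has an \'etale cover by affine schemes $\Spec C$ with
\begin{equation}
\label{eq:chart}
\X\times_X\Spec C\simeq[\Spec B/G],
\end{equation}
where $B$ is a finite $C$-algebra and $G$ is a finite flat linearly reductive group scheme over $C$. We call a tame stack \emph{projective} if $X$ is a projective scheme. A line bundle on it is \emph{ample} if some positive power is the pullback of an ample line bundle on $X$.

We write $F$ for the absolute Frobenius. As in \cite{petrov}, $\X$ is \emph{$F$-split} if $\OO_\X\to RF_*\OO_\X$ has a retraction in the derived category. By the projection formula, $H^d(\X,K)\to H^d(\X,F^*K)$ is then injective for every perfect complex $K$ and every $d$.

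Pullbacks, tensor products, and exterior, symmetric, and divided powers of complexes are derived. If $\X$ is lci, then $L_\X$ is perfect of Tor-amplitude $[-1,1]$. We abbreviate
\[
\Lambda^b_\X=\textstyle\bigwedge^bL_\X[-b]\simeq\Gamma^b(L_\X[-1]),
\]
and use the same notation for schemes. Finally, $h^d=\dim_kH^d$.

\section{The Conjugate and Hodge Filtrations}
\label{sec:filtrations}

The aim of this section is the following inequality, which requires no positivity.

\begin{proposition}
\label{prop:inequality}
Let $\X$ be an $F$-split projective tame stack which is lci, and let $M$ be a line bundle on $\X$. For all $b\geq0$ and all $d$,
\[
\sum_{j=0}^{b}h^d(\X,\Lambda^j_\X\otimes M)\ \leq\ \sum_{a=0}^{pb}h^d(\X,\Lambda^a_\X\otimes M^p).
\]
\end{proposition}

We first work with semiperfect rings, over which all the relevant complexes are modules, and then descend to $\X$.

\subsection{Semiperfect Rings}

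Recall from \cite[\S4]{bms} that a $k$-algebra $S$ is \emph{quasisyntomic} if $L_S$ has Tor-amplitude $[-1,0]$. It is \emph{quasiregular semiperfect} if in addition its Frobenius is surjective. For such a ring, let $S^\flat=\varprojlim_FS$, let $I$ be the kernel of $S^\flat\to S$, and let $N=I/I^2$. Then $N$ is a flat $S$-module and $L_S\simeq N[1]$, so $\Lambda^b_S$ is the flat module $\Gamma^bN$.

Let $D=D(S)$ be the divided power envelope of $I$ in the $\mathbb{F}_p$-algebra $S^\flat$. As an $S^\flat$-module, it is generated by the products
\begin{equation}
\label{eq:monomial}
\gamma_{l_1}(x_1)\cdots\gamma_{l_r}(x_r),\qquad x_i\in I.
\end{equation}
The \emph{Hodge filtration} $J^{[a]}\subset D$ is generated by the products with $\sum l_i\geq a$, and the \emph{conjugate filtration} $D_b\subset D$ by those with $\sum l_i<p(b+1)$. Since $x^p=0$ in $D$ for $x\in I$, the Frobenius of $S^\flat$ induces a ring homomorphism $\varphi:S\to D$. We use the following facts from \cite[Prop 8.11, Prop 8.12 and its proof]{bms}, where $D$ is identified with the derived de Rham complex of $S$.

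\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item There are natural isomorphisms $J^{[a]}/J^{[a+1]}\simeq\Gamma^aN$ of modules over $D/J^{[1]}=S$.
\item If $S$ acts on $D$ through $\varphi$, there are isomorphisms of $S$-modules
\[
\Gamma^bN\longrightarrow D_b/D_{b-1},\qquad \prod x_i^{[m_i]}\longmapsto\prod\gamma_{m_i}(\gamma_p(x_i)).
\]
\end{enumerate}
The map in (B) differs from that of \cite{bms} by the sign $(-1)^b$. Note that $\gamma_m(\gamma_p(x))=\frac{(pm)!}{m!\,(p!)^m}\gamma_{pm}(x)$, and that the coefficient is prime to $p$.

The splitting constructed in the next proof is the decomposition after Frobenius pullback mentioned in the introduction; compare \cite{petrov}. We give the construction in full because we need property (3).

\begin{lemma}
\label{l:rho}
There are additive maps $\rho_b:D\to F^*\Gamma^bN$, natural in $S$, such that:
\begin{enumerate}
\item $\rho_b(\varphi(s)y)=s^p\rho_b(y)$ for $s\in S$ and $y\in D$;
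\item $\rho_b$ vanishes on $D_{b-1}$, and induces on $D_b/D_{b-1}\simeq\Gamma^bN$ the canonical map $\Gamma^bN\to F^*\Gamma^bN$;
\item $\rho_b$ vanishes on $J^{[pb+1]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=D/ID$, an algebra over $S^\flat/I=S$. By (B), $\varphi$ identifies $S$ with $D_0$, and the quotient map $D_0\to D_0/ID_0=S$ becomes the Frobenius of $S$. Hence $E=F^*D$, where $D$ is an $S$-module through $\varphi$. The modules $D_b/D_{b-1}$ are flat. It follows that the $E_b=F^*D_b$ form an exhaustive filtration of $E$, with $E_b/E_{b-1}=F^*\Gamma^bN$.

For $x\in I$ and $m\geq0$, let $\delta_m(x)\in E$ be the class of $\gamma_m(\gamma_p(x))$. The axioms for divided powers give
\[
\delta_0(x)=1,\qquad \delta_m(cx)=c^{pm}\delta_m(x),\qquad \delta_l(x)\delta_m(x)=\binom{l+m}{l}\delta_{l+m}(x)
\]
for $c\in S^\flat$. For $x,y\in I$ we have
\[
\gamma_p(x+y)=\gamma_p(x)+\gamma_p(y)+xz,\qquad z=\sum_{0<i<p}\frac{x^{i-1}y^{p-i}}{i!\,(p-i)!}\in I.
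\]
Since $\gamma_l(xz)=x^l\gamma_l(z)$ lies in $ID$ for $l\geq1$, we obtain
\[
\delta_m(x+y)=\sum_{i+j=m}\delta_i(x)\delta_j(y).
\]
These are the defining relations of the divided power algebra $\Gamma_{S^\flat}(I)$, twisted by Frobenius. The base change of $I$ along $S^\flat\xrightarrow{F}S^\flat\to S$ is $F^*N$, so we get a homomorphism of $S$-algebras
\[
\theta:\bigoplus_{b\geq0}F^*\Gamma^bN\longrightarrow E,\qquad x^{[m]}\otimes1\longmapsto\delta_m(x).
\]
It carries $F^*\Gamma^bN$ into $E_b$, and by (B) the induced map to $E_b/E_{b-1}$ is the identity. Therefore $\theta$ maps $\bigoplus_{j\leq b}F^*\Gamma^jN$ isomorphically onto $E_b$ for each $b$, and $\theta$ is an isomorphism. Let $\rho_b$ be the composite of $D\to E$ with the $b$-th component of $\theta^{-1}$. Properties (1) and (2) hold by construction.

For (3), consider a product \eqref{eq:monomial} with $\sum l_i>pb$. If some $l_i$ equals $pm+s$ with $0<s<p$, then $\gamma_{l_i}(x_i)$ is a unit multiple of $x_i^s\gamma_{pm}(x_i)$, and the product maps to zero in $E$. Otherwise $l_i=pm_i$ for all $i$, with $\sum m_i>b$. The image of the product is then a unit multiple of $\prod\delta_{m_i}(x_i)$, which comes from the summand of degree $\sum m_i\neq b$. In both cases $\rho_b$ kills every $S^\flat$-multiple of the product.
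\end{proof}

\subsection{Descent to the Stack}

Let $\X$ be lci. Let $\mathcal{S}$ be the site whose objects are the morphisms $\Spec A\to\X$ with $A$ quasisyntomic (of suitably bounded cardinality). Its coverings are the quasisyntomic covers, that is, the faithfully flat maps whose cotangent complex has Tor-amplitude $[-1,0]$. Every object has a cover by a quasiregular semiperfect ring, and all terms of the \v{C}ech nerve of such a cover are again quasiregular semiperfect. A sheaf on $\mathcal{S}$ may be specified by its values on these rings \cite[4.28--4.31]{bms}.

Fix a line bundle $M$ on $\X$, and write $M_S$ for its pullback to $S$. For quasiregular semiperfect $S$, set
\[
\mathcal{G}^b_M(S)=\Gamma^bN\otimes_SM_S,\qquad \mathcal{E}^b_M(S)=F^*(\Gamma^bN\otimes_SM_S).
\]
The next lemma is proved by the argument for flat descent of the cotangent complex \cite[Thm 3.1]{bms}; for smooth stacks, see also \cite{petrov}.

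\begin{lemma}
\label{l:descent}
The presheaves $\mathcal{G}^b_M$ and $\mathcal{E}^b_M$ are sheaves, and
\[
H^d(\mathcal{S},\mathcal{G}^b_M)\simeq H^d(\X,\Lambda^b_\X\otimes M),\qquad
H^d(\mathcal{S},\mathcal{E}^b_M)\simeq H^d(\X,F^*(\Lambda^b_\X\otimes M)).
\]
Under these isomorphisms, the canonical map $\mathcal{G}^b_M\to\mathcal{E}^b_M$ induces pullback by Frobenius.
\end{lemma}

\begin{proof}
Let $e\in\{0,1\}$. For $\Y$ equal to $\X$ or to an object of $\mathcal{S}$, put
\[
\Phi(\Y)=R\Gamma(\Y,F^{e*}(\Lambda^b_\Y\otimes M)).
\]
Let $Y^0\to\Y$ be either a covering in $\mathcal{S}$, or a smooth cover of $\Y=\X$ by an affine scheme. Let $f:Y^\bullet\to\Y$ be its \v{C}ech nerve. In both cases the $Y^m$ are objects of $\mathcal{S}$ and are affine over $\Y$. We claim that $\Phi(\Y)\simeq\Tot\Phi(Y^\bullet)$.

The transitivity triangle for $Y^\bullet\to\Y$ gives a finite filtration of $\Phi(Y^\bullet)$. Its graded pieces are, for $0\leq j\leq b$,
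\[
R\Gamma\big(\Y,\ K_j\otimes f_*F^{e*}\textstyle\bigwedge^jL_{Y^\bullet/\Y}\big),\qquad K_j=F^{e*}(\Lambda^{b-j}_\Y\otimes M)[-j].
\]
For $j=0$ the totalization is $\Phi(\Y)$, by flat descent. For $j>0$ we must show that it is zero. The complexes $K_j\otimes f_*F^{e*}\bigwedge^jL_{Y^m/\Y}$ are bounded uniformly in $m$, so it suffices to show that each of their cohomology sheaves forms an acyclic cosimplicial sheaf. The formation of $f_*F^{e*}\bigwedge^jL_{Y^m/\Y}$ commutes with flat base change on $\Y$. We may therefore pull everything back along $Y^0\to\Y$ and assume that the cover has a section. Then $Y^\bullet$ is homotopy equivalent over $\Y$ to the constant simplicial object $\Y$. Any functor preserves this equivalence, and $\bigwedge^jL_{\Y/\Y}=0$. This proves the claim.

For quasiregular semiperfect $S$, the complex $\Phi(\Spec S)$ is the module $\mathcal{G}^b_M(S)$ or $\mathcal{E}^b_M(S)$, placed in degree $0$. By the claim, these presheaves are sheaves with no higher \v{C}ech cohomology on such rings, and hence with no higher cohomology on them. Applying the claim to a semiperfect cover of an arbitrary object $Y$ of $\mathcal{S}$ shows that their cohomology on $Y$ is $\Phi(Y)$. Applying it to a smooth affine cover of $\X$ shows that their cohomology on $\mathcal{S}$ is $\Phi(\X)$. All of these identifications commute with the natural map from the case $e=0$ to the case $e=1$.
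\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inequality}]
Let $\mathcal{D}_b$ and $\mathcal{Q}_b$ be the sheaves on $\mathcal{S}$ associated with
\[
S\longmapsto D_b\otimes_{\varphi,S}M_S\qquad\text{and}\qquad S\longmapsto(D/J^{[pb+1]})\otimes_{\varphi,S}M_S.
\]
The composite of $\varphi$ with $D\to D/J^{[1]}=S$ is Frobenius. By (A), the sheaf $\mathcal{Q}_b$ therefore has a finite filtration with graded pieces $\mathcal{G}^a_{M^p}$ for $0\leq a\leq pb$. By Lemma \ref{l:descent}, $h^d(\mathcal{S},\mathcal{Q}_b)$ is at most the right-hand side of the desired inequality.

By (B) and parts (1) and (2) of Lemma \ref{l:rho}, the maps $\rho_{\leq b}=(\rho_0,\dots,\rho_b)$ give a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r] & \mathcal{D}_{b-1}\ar[r]\ar[d]^{\rho_{\leq b-1}} & \mathcal{D}_b\ar[r]\ar[d]^{\rho_{\leq b}} & \mathcal{G}^b_M\ar[r]\ar[d] & 0\\
0\ar[r] & \bigoplus_{j<b}\mathcal{E}^j_M\ar[r] & \bigoplus_{j\leq b}\mathcal{E}^j_M\ar[r] & \mathcal{E}^b_M\ar[r] & 0
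}
\]
whose right vertical arrow is the canonical map. That arrow is injective on all cohomology groups, by Lemma \ref{l:descent} and because $\X$ is $F$-split.

We show by induction on $b$, starting from $\mathcal{D}_{-1}=0$, that $\rho_{\leq b}$ is injective on all cohomology groups. The connecting maps of the bottom row are zero. Since $\rho_{\leq b-1}$ is injective on cohomology, the connecting maps of the top row are zero too. Both rows thus give short exact sequences on $H^d$, and the injectivity of $\rho_{\leq b}$ follows. The same short exact sequences show that $h^d(\mathcal{S},\mathcal{D}_b)$ equals the left-hand side of the desired inequality.

Finally, by part (3) of Lemma \ref{l:rho}, each $\rho_j$ with $j\leq b$ vanishes on $J^{[pb+1]}$. So $\rho_{\leq b}$ factors through the natural map $\mathcal{D}_b\to\mathcal{Q}_b$, and $H^d(\mathcal{S},\mathcal{D}_b)\to H^d(\mathcal{S},\mathcal{Q}_b)$ is injective.
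\end{proof}

\section{The Vanishing Theorem}
\label{sec:vanishing}

Throughout this section, $\X$ is a projective tame stack which is lci of pure dimension $n$. We need three lemmas before proving Theorem \ref{thm:vanishing}. The first is Serre duality, for which we include a proof because $\X$ need not be Deligne--Mumford.

\begin{lemma}
\label{l:duality}
The scheme $X$ is Cohen--Macaulay. There is a line bundle $\omega_\X$ on $\X$ with isomorphisms
\[
H^d(\X,K)^\vee\simeq H^{n-d}(\X,K^\vee\otimes\omega_\X),
\]
natural in the perfect complex $K$. Over any open subset of $X$ where $\pi$ is an isomorphism, $\omega_\X$ is the dualizing sheaf $\omega_X$.
\end{lemma}

\begin{proof}
Consider a chart \eqref{eq:chart}. Finite flat group schemes are lci over their base, so $B$ is lci of pure dimension $n$. If $E$ is a vector bundle on the chart, then $E^G$ is a direct summand, as a $C$-module, of a finite projective $B$-module. It is therefore a maximal Cohen--Macaulay $C$-module. Taking $E=B$ shows that $X$ is Cohen--Macaulay.

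The dualizing module $\omega_B=\Hom_C(B,\omega_C)$ is invertible and carries a natural action of $G$. Invariants and coinvariants of $G$ agree, so for every equivariant $B$-module $E$ we have
\[
\Hom_B^G(E,\omega_B)=\Hom_C^G(E,\omega_C)=\Hom_C(E^G,\omega_C).
\]
This universal property does not depend on the presentation of the chart, and the construction commutes with \'etale localization on $C$. Hence the $\omega_B$ glue to a line bundle $\omega_\X$ with a map $\pi_*\omega_\X\to\omega_X$. The last assertion of the lemma follows from the universal property.

For perfect $K$ we obtain a map
\[
\pi_*(K^\vee\otimes\omega_\X)\longrightarrow R\mathcal{H}om(\pi_*K,\omega_X).
\]
On a chart, vector bundles are projective objects which generate the quasi-coherent sheaves, so $K$ is represented by a bounded complex of vector bundles. For a vector bundle $E$ the map is an isomorphism, by the displayed formula and because $E^G$ is maximal Cohen--Macaulay. So it is an isomorphism for all $K$, and Serre duality on $X$ completes the proof.
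\end{proof}

\begin{lemma}
\label{l:isolated}
If $\X$ has finitely many singular points, then every ample line bundle $M$ is $b$-positive for all $b$.
\end{lemma}

\begin{proof}
The map $\PP(\T^1)\to X$ factors through a finite subscheme $X_0$. Over $X_0$, some power of $M$ is trivial, and $\X$ has the form \eqref{eq:chart} because \'etale covers of $X_0$ have sections. Thus $\PP(\T^1)=[P/G]$ with $P$ projective over $X_0$, and $\OO(1)$ is given by a $G$-linearized ample line bundle on $P$. A power of it descends to an ample line bundle on $P/G$.
\end{proof}

\begin{lemma}
\label{l:serre}
Let $M$ be $b$-positive. There is an integer $q_0$ such that
\[
H^d(\X,\Lambda^a_\X\otimes M^{-q})=0
\]
whenever $q\geq q_0$, $0\leq a\leq bq$, and $d<n$.
\end{lemma}

\begin{proof}
Let $K=L_\X^\vee[1]$. This complex has Tor-amplitude $[-2,0]$, and $\mathcal{H}^0(K)=\T^1$. The dual of $\Lambda^a_\X$ is $\Sym^aK$. By Lemma \ref{l:duality}, we must show that
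\[
H^i(\X,\Sym^aK\otimes\omega_\X\otimes M^q)=0\qquad\text{for } i>0.
\]
The complexes $\Sym^aK$ lie in non-positive degrees, and quasi-coherent sheaves on $\X$ have no cohomology above degree $n$. It is therefore enough to prove this vanishing with $\Sym^aK$ replaced by $\mathcal{H}^{-j}(\Sym^aK)$, for each $0\leq j<n$. Fix $j$ and put
\[
\mathcal{N}=\bigoplus_{a\geq0}\mathcal{N}_a,\qquad \mathcal{N}_a=\mathcal{H}^{-j}(\Sym^aK)\otimes\omega_\X.
\]
This is a graded module over the ordinary symmetric algebra $\Sym\T^1=\bigoplus_a\mathcal{H}^0(\Sym^aK)$.

We claim that $\mathcal{N}$ is finitely generated. On a smooth affine cover of $\X$ there is a triangle $P_0\to K\to K'[1]$, with $P_0$ a vector bundle and $K'$ perfect in non-positive degrees. As a module over $\Sym P_0$, the complex $\Sym K$ then has an exhaustive increasing filtration with graded pieces
\[
\Sym P_0\otimes\Sym^c(K'[1])\simeq\Sym P_0\otimes\textstyle\bigwedge^cK'[c],\qquad c\geq0.
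\]
Each piece has finitely generated cohomology, and only those with $c\leq j$ contribute to $\mathcal{H}^{-j}$. The ring $\Sym P_0$ is Noetherian and acts on $\mathcal{N}$ through $\Sym\T^1$, so the claim follows.

For each fixed $a$, Serre vanishing on $X$ gives $H^i(\X,\mathcal{N}_a\otimes M^q)=0$ for $i>0$ and $q\gg0$. This settles the case $b=0$. For $b\geq1$, it remains to find $a_0$ such that the vanishing holds whenever $a_0\leq a\leq bq$.

Let $\widetilde{\mathcal{N}}$ be the coherent sheaf on $\PP(\T^1)$ associated with $\mathcal{N}$, and let $H=\OO(b)\otimes\tau^*M$. For $a\gg0$ we have $R\tau_*\widetilde{\mathcal{N}}(a)=\mathcal{N}_a$. Write $a=bc+a'$ with $0\leq a'<b$. Then $c\leq q$, and
\[
H^i(\X,\mathcal{N}_a\otimes M^q)=H^i\big(\PP(\T^1),\ \widetilde{\mathcal{N}}(a')\otimes H^c\otimes\tau^*M^{q-c}\big).
\]
The stack $\PP(\T^1)$ is tame, so we may compute this group on its coarse space. Choose $r\geq1$ such that $H^r$ descends to an ample line bundle there, and $\tau^*M^r$ to a nef one. The pushforward of the displayed sheaf is the tensor product of three factors: one of finitely many coherent sheaves, the $\lfloor c/r\rfloor$-th power of that ample bundle, and a nef line bundle. Fujita's theorem \cite{fujita} says that such a sheaf has no higher cohomology once the power of the ample bundle exceeds a bound independent of the nef factor. This provides $a_0$.
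\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Let $d<n$ and $q=p^e$. Apply Proposition \ref{prop:inequality} successively to the pairs $(M^{-1},b)$, $(M^{-p},pb)$, and so on. After $e$ steps we obtain
\[
\sum_{j=0}^bh^d(\X,\Lambda^j_\X\otimes M^{-1})\ \leq\ \sum_{a=0}^{qb}h^d(\X,\Lambda^a_\X\otimes M^{-q}).
\]
By Lemma \ref{l:serre}, the right-hand side is zero for $e\gg0$. The theorem follows, since $H^d(\X,\Lambda^j_\X\otimes M^{-1})=H^{d-j}(\X,\bigwedge^jL_\X\otimes M^{-1})$.
\end{proof}

\section{Deformations of Fano Stacks}
\label{sec:stacks}

We now apply Theorem \ref{thm:vanishing} to the anticanonical bundle. For an ample line bundle $M$ on a projective tame stack $\X$, the ring
\[
R(\X,M)=\bigoplus_{j\geq0}H^0(\X,M^j)
\]
is finite over the section ring of an ample line bundle on $X$. It is therefore finitely generated, and its $\Proj$ is $X$.

\begin{theorem}
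\label{thm:stack}
Let $\X$ be an $F$-split projective tame stack which is lci of pure dimension $n$, and suppose that $\omega_\X^{-1}$ is $1$-positive.
\begin{enumerate}
\item We have $\Ext^i(L_\X,\OO_\X)=0$ for $i\geq2$. If $A'\to A$ is a surjection of Artin local $W$-algebras with residue field $k$, then every flat deformation of $\X$ over $A$ extends to $A'$.
\item For every ample line bundle $M$, the ring $R(\X,M)$ lifts to a flat, finitely generated, graded $W$-algebra.
\item The coarse space $X$ lifts to a flat projective scheme over $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:duality}, $\Ext^i(L_\X,\OO_\X)$ is dual to $H^{n-i}(\X,L_\X\otimes\omega_\X)$. For $i\geq2$ this is zero by Theorem \ref{thm:vanishing} with $b=1$. To prove the rest of (1), we may assume that the kernel of $A'\to A$ is isomorphic to $k$. By the deformation theory of algebraic stacks (\cite[Thm 1.1]{aoki}; see also \cite{pridham}), a deformation over $A$ extends to $A'$ if and only if an obstruction class in $\Ext^2(L_\X,\OO_\X)$ vanishes. This proves (1).

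For $j\geq0$ the line bundle $M^j\otimes\omega_\X^{-1}$ is ample. Lemma \ref{l:duality} and Theorem \ref{thm:vanishing} with $b=0$ give
\begin{equation}
\label{eq:kodaira}
H^i(\X,M^j)=0\qquad\text{for } i>0 \text{ and } j\geq0.
\end{equation}
By (1), there is a compatible system of flat deformations $\X_m$ of $\X$ over $W/p^m$. The obstruction to extending a line bundle from $\X_m$ to $\X_{m+1}$ lies in $H^2(\X,\OO_\X)$, which is zero by \eqref{eq:kodaira}. So $M$ extends to a compatible system of line bundles $M_m$.

Since $H^1(\X,M^j)=0$ and $M_m^j$ is flat over $W/p^m$, the module $H^0(\X_m,M_m^j)$ is finite free over $W/p^m$, and its formation commutes with reduction modulo lower powers of $p$. Consequently
\[
\widetilde R=\bigoplus_{j\geq0}\varprojlim_mH^0(\X_m,M_m^j)
\]
is a graded $W$-algebra with finite free graded pieces, and $\widetilde R/p\widetilde R=R(\X,M)$. By Nakayama's lemma in each degree, lifts of homogeneous generators of $R(\X,M)$ generate $\widetilde R$. This proves (2), and $\Proj\widetilde R$ is the lifting required in (3).
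\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lci}]
In characteristic $p$, this is Theorem \ref{thm:stack} with $\X=X$.

In characteristic zero, spread $X$ out to a flat projective lci scheme $X_A$ over a finitely generated subring $A$ of the ground field. The sheaf $\T^1$ is the top cohomology sheaf of $L_{X_A/A}^\vee$, so its formation commutes with base change. After localizing $A$, both ampleness hypotheses therefore hold on every fiber. A klt Fano variety has globally $F$-regular, and hence $F$-split, reductions at a dense set of closed points of $\Spec A$ \cite[Thm 1.2]{ss}. The groups $H^i(L^\vee)$ with $i\geq2$ vanish on the geometric fiber at such a point, by the first case. By semicontinuity, they vanish on the generic fiber.
\end{proof}

In the following family, the ampleness of $\T^1\otimes\omega_X^{-1}$ is equivalent to the vanishing of the obstruction space.

\begin{example}
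\label{ex:sharp}
For $r\geq0$, let $C_r$ be a torus-invariant section of self-intersection $-r$ on the Hirzebruch surface $\Sigma_r$, and let $f$ be the class of a fiber. Glue $\Sigma_r$ to $\Sigma_s$ along a toric isomorphism $C_r\simeq C_s$. We obtain a normal crossing surface $X$ with double curve $C\simeq\PP^1$. The toric Frobenius splittings of the two components are compatible with $C$ and agree on it, so $X$ is $F$-split. The restriction of $\omega_X^{-1}$ to $\Sigma_r$ has class $C_r+(r+2)f$, and similarly for $\Sigma_s$. Thus $\omega_X^{-1}$ is ample, of degree $2$ on $C$.

The sheaf $\T^1$ is the tensor product of the two normal bundles of $C$, so
\[
\T^1=\OO_C(-r-s),\qquad \T^1\otimes\omega_X^{-1}=\OO_C(2-r-s).
\]
If $r+s\leq1$, then Corollary \ref{cor:lci} gives $\Ext^2(L_X,\OO_X)=0$; note that $\T^1$ is negative when $r+s=1$. If $r+s\geq2$, then $\Ext^2(L_X,\OO_X)\neq0$, because the local-to-global spectral sequence shows that it surjects onto $H^1(C,\OO_C(-r-s))$. When $r+s=2$, the sheaf $\T^1\otimes\omega_X^{-1}$ is nef.
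\end{example}

\section{Fano Varieties and Graded Rings}
\label{sec:applications}

It remains to attach a stack satisfying the hypotheses of Theorem \ref{thm:stack} to the variety of Theorem \ref{thm:fano} and to the ring of Theorem \ref{thm:graded}. The Frobenius of a stack with non-reduced stabilizers is not representable, so we begin by checking that $F$-splitting can still be tested on sheaves.

\begin{lemma}
\label{l:split}
Let $\X$ be a tame stack.
\begin{enumerate}
\item We have $R^iF_*\OO_\X=0$ for $i>0$.
\item Suppose that $\X$ is Cohen--Macaulay, and that $\pi$ is an isomorphism over an open subset $X^0\subset X$ whose complement has codimension at least $2$. If $X$ is $F$-split, then so is $\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\to\X$ be a smooth morphism from an affine scheme. The diagonal of $\X$ over $X$ is finite, so $U\times_{\X,F}\X$ is finite over $U\times_{X,F\pi}\X$. The latter is the base change of $\X$ to the affine scheme $U\times_{X,F}X$. Since $\X$ is tame, quasi-coherent sheaves on this base change have no higher cohomology. This proves (1).

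For (2), let $\iota:X^0\to\X$ be the open immersion. The charts \eqref{eq:chart} show that its complement has codimension at least $2$, so $\iota_*\OO_{X^0}=\OO_\X$. A splitting of $X$, restricted to $X^0$, gives a map
\[
F_*\OO_\X\longrightarrow\iota_*F_*\OO_{X^0}\longrightarrow\iota_*\OO_{X^0}=\OO_\X
\]
which sends $1$ to $1$. By (1), this is a splitting of $\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Let $\Sigma$ be the given finite set of isolated $\Q$-lci points. Satriano proved that a scheme with linearly reductive singularities over a perfect field is the coarse space of a smooth tame stack with finite diagonal, whose coarse space map is an isomorphism over the smooth locus \cite[Thm 1.10]{satriano}. Let $\X'$ be such a stack for $X\setminus\Sigma$.

For $x\in\Sigma$, choose $V$ and $r$ as in Definition \ref{def:sing}(b), with $V\cap\Sigma=\{x\}$, and let $Z\to V$ be the cyclic cover. The group scheme $\mu_r$ acts on $Z$ with quotient $V$, and $Z$ is a $\mu_r$-torsor over $V\setminus\{x\}$. So $[Z/\mu_r]$ is a tame stack with coarse space $V$, and it is isomorphic to $V$ away from $x$. It is lci, because this property descends along the faithfully flat map $Z\to[Z/\mu_r]$.

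Over the smooth open set $V\setminus\{x\}$, both $\X'$ and $[Z/\mu_r]$ coincide with their coarse space. These stacks therefore glue to a projective tame stack $\X$ with coarse space $X$. It is lci, it is smooth outside $\Sigma$, and $\pi$ is an isomorphism over the smooth locus $X^0$ of $X$. Since $X$ is normal, Lemma \ref{l:split} shows that $\X$ is $F$-split.

Choose $m\geq1$ with $mK_X$ Cartier. By Lemma \ref{l:duality}, the line bundles $\omega_\X^m$ and $\pi^*\OO_X(mK_X)$ are isomorphic over $X^0$. As $\X$ is Cohen--Macaulay, they are isomorphic everywhere. Hence $\omega_\X^{-1}$ is ample, and it is $1$-positive by Lemma \ref{l:isolated}. Part (3) of Theorem \ref{thm:stack} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
A strongly $F$-regular ring is normal and Cohen--Macaulay. If $\dim R\leq1$, then $R$ is a polynomial ring, so we may assume that $\dim R=n+1\geq2$. Let
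\[
U=\Spec R\setminus\{\mm\},\qquad \X=[U/\Gm].
\]
The stabilizers of $\X$ are of the form $\mu_r$, so $\X$ is a projective tame stack of dimension $n$ with coarse space $\Proj R$. It is lci because $U$ is. The singular locus of $U$ is a finite union of $\Gm$-orbits, so $\X$ has finitely many singular points. The line bundle $\OO(1)$ is ample, and $R(\X,\OO(1))=H^0(U,\OO_U)=R$ by normality. Since $U$ is quasi-affine, every quasi-coherent sheaf $\mathcal{F}$ on $\X$ is the sheaf associated with the graded $R$-module $\bigoplus_{m\in\Z}H^0(\X,\mathcal{F}(m))$.

For $\mathcal{F}=F_*\OO_\X$, this module is $\bigoplus_mR_{pm}$, with $R$ acting through Frobenius. The degree zero component of a Frobenius splitting of $R$ is again a splitting, and it maps $R_{pm}$ to $R_m$. By part (1) of Lemma \ref{l:split}, $\X$ is $F$-split.

For $\mathcal{F}=\omega_\X$, Lemma \ref{l:duality} and graded local duality give
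\[
H^0(\X,\omega_\X(m))=H^n(\X,\OO(-m))^\vee=\big(H^{n+1}_\mm(R)_{-m}\big)^\vee=(\omega_R)_m,
\]
compatibly with multiplication by $R$. Thus $\omega_\X$ is the sheaf associated with the graded canonical module $\omega_R$. Since $R$ is $\Q$-Gorenstein, some reflexive power $\omega_R^{(r)}$ with $r\geq1$ is isomorphic to a shift $R(c)$. Then $\omega_\X^r\simeq\OO(c)$.

We check that $c<0$. Let $g\in R$ be non-zero and homogeneous of positive degree. By strong $F$-regularity, for some $q=p^e>1$ there is an $R$-linear map $F^e_*R\to R$ sending $g$ to $1$, and we may take it to be homogeneous. Under the graded isomorphism
\[
\Hom_R(F^e_*R,R)\simeq F^e_*\,\omega_R^{(1-q)},
\]
this map corresponds to a non-zero element of $\omega_R^{(1-q)}$ of degree $-\deg g$. Its $r$-th power is a non-zero element of negative degree in $R(c(1-q))$. Hence $c(1-q)>0$, and so $c<0$.

It follows that $\omega_\X^{-1}$ is ample, and it is $1$-positive by Lemma \ref{l:isolated}. Part (2) of Theorem \ref{thm:stack}, with $M=\OO(1)$, gives the lifting of $R$.
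\end{proof}

\end{document}
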